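\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mt}{\widetilde{\overline M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}

\title[Computation of vortex Floer homology]{Gauged Hamiltonian Floer homology: computation over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,\omega,\mu)$ be an aspherical Hamiltonian $G$-manifold which is convex at infinity and has a smooth compact symplectic quotient $\ov M$. We prove that its vortex Floer homology over ${\mb Z}$ is the singular homology of $\ov M$ tensored with the Novikov ring, as conjectured by Cieliebak, Gaio and Salamon. The isomorphism holds on the chain level and over the group ring of $\pi_1(\ov M)$. The proof uses no virtual technique.
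\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The Hamiltonian Floer homology of a closed symplectic manifold is isomorphic to its ordinary homology, and the homological Arnold conjecture follows from this computation. For a symplectic quotient $\ov M=\mu^{-1}(0)/G$, Cieliebak, Gaio and Salamon \cite{CGS} proposed a second Floer theory, whose differential counts symplectic vortices in $M$. If $M$ is aspherical then no sphere bubbles off, whatever spheres $\ov M$ may contain.

Xu \cite{Xu} constructed this \emph{vortex Floer homology} $VHF_*(M,\mu;\Lambda_{\mb Z})$ over the integers by classical perturbations, and proved that it does not depend on the auxiliary data. Its computation was left open. The conjecture of \cite{CGS}, discussed in \cite[\S1.6]{Xu}, is that it is the integral homology of $\ov M$. We prove this conjecture.

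\subsection{The main theorems}

We assume only the hypotheses under which the theory is defined in \cite{Xu}. They are recalled in Section \ref{section2}. Let $\dim\ov M=2n$.

\begin{thm}\label{main}
There is an isomorphism of graded $\Lambda_{\mb Z}$-modules
\[
VHF_*(M,\mu;\Lambda_{\mb Z})\cong H_{*+n}(\ov M;{\mb Z})\otimes\Lambda_{\mb Z}.
\]
\end{thm}

This follows from a stronger statement about chain complexes. Let $\Pi=\pi_1(\ov M)$, let $\Mt$ be the universal cover of $\ov M$, and let $\Lambda_\Pi$ be the Novikov ring over ${\mb Z}[\Pi]$.

\begin{thm}\label{chain}
Let $f$ be a Morse function on $\ov M$ with distinct critical values, and let $CM_*(f)$ be the Morse complex of $\Mt$ for a Morse--Smale pseudo-gradient of $f$. There are a regular pair $(H,J)$ and an isomorphism of chain complexes of $\Lambda_\Pi$-modules
\[
VCF_*(H,J;\Lambda_\Pi)\cong\Lambda_\Pi\otimes_{{\mb Z}[\Pi]}CM_{*+n}(f).
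\]
Hence the vortex Floer complex of every regular pair is chain homotopy equivalent to $\Lambda_\Pi\otimes_{{\mb Z}[\Pi]}C_{*+n}(\Mt)$.
\end{thm}

\begin{cor}\label{arnold}
Let ${\mb F}$ be a field and $\rho:\Pi\to GL_k({\mb F})$ a representation. A nondegenerate Hamiltonian on $\ov M$ has at least $\frac1k\sum_i\dim_{\mb F}H_i(\ov M;\rho)$ contractible $1$-periodic orbits.
\end{cor}

Our isomorphism depends on the choice of a splitting of the Kirwan map. We do not claim that it is canonical or multiplicative.

\subsection{Avoiding the multiple covers}

The direct approaches in \cite[\S1.6]{Xu} use autonomous data, or a cylindrical end on which the Hamiltonian vanishes. In both cases the rotation of the cylinder acts on moduli spaces, and multiple covers obstruct transversality. We instead close the end with a disk of finite area. Then no symmetry is left, but the evaluation at the center of the disk takes values in the Borel construction of $M$ and not in $\ov M$. We return to $\ov M$ by a chain retraction, which exists over the integers for a topological reason.

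For a small Hamiltonian, the leading term of the resulting chain map is triangular. A cobordism of vortices on the sphere shows that its diagonal entries are units. This cobordism involves only solutions of small energy, so it does not meet the reducible vortices that closed surfaces carry at higher energy.

\subsection{Comparison with earlier work}

Wu and Xu \cite{WX} proved that $VHF$ is nonzero for toric quotients, and noted that no Piunikhin--Salamon--Schwarz (PSS) isomorphism was known without virtual techniques. Bai and Xu \cite{BX2} obtained the isomorphism with ordinary homology for toric manifolds from their special topology, remarking that the PSS construction does not work over ${\mb Z}$. We know of no earlier proof of Theorem \ref{main} in general. It applies, for example, to the total space of a negative vector bundle $E$ over a symplectically aspherical projective manifold, with the scalar circle action. Here $\ov M={\mb P}(E)$ may have odd homology, torsion and an infinite fundamental group.

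Ordinary Floer homology over ${\mb Z}$ has been constructed and computed by virtual methods \cite{BX1,BX3}. That is a different chain complex. For trivial $\rho$, Corollary \ref{arnold} is known for all closed symplectic manifolds \cite{AB,BX1,Re}. Ono and Pajitnov \cite{OP} studied twisted coefficients on weakly monotone manifolds; we need no such condition on $\ov M$.

The topological step is due in essence to Pomerleano and Teleman \cite{PT}. They split the integral Kirwan map of a free quotient of a \emph{compact} Hamiltonian manifold, by running the Atiyah--Bott argument \cite{AtB} in Morava $K$-theory. Our $M$ is noncompact and we need infinite coverings, so we give a proof, which follows their idea using complex cobordism. Extending the diagonal class is a device from algebraic geometry \cite{Be}. The caps and the neck stretching follow \cite{PSS}, evaluation in the Borel construction appears in \cite{CGMS,Zi}, and triangular chain isomorphisms are familiar from \cite{AS}.

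\subsection{Organization and conventions}

Section \ref{section2} recalls the chain complex and chooses the Hamiltonian. Section \ref{section3} constructs the retraction. Section \ref{section4} treats the moduli spaces on caps and spheres, and Section \ref{section5} their solutions of small energy. Section \ref{section6} proves the theorems.

We write $\Theta={\mb R}\times S^1$, with coordinates $(s,t)$ and $S^1={\mb R}/{\mb Z}$. From now on we add $n$ to the Conley--Zehnder grading, so that a constant orbit of $-\ep f$ has the Morse index of $f$ as its degree. References to \cite{Xu} follow its arXiv version.

\section{Basic setup}\label{section2}

Let $G$ be a compact connected Lie group of dimension $d$. We identify ${\mf g}$ with ${\mf g}^*$ by an invariant inner product. Let $(M,\omega,\mu)$ be a connected Hamiltonian $G$-manifold, with the conventions $\omega(X_\xi,\cdot)=d\langle\mu,\xi\rangle$ and $\omega(Y_H,\cdot)=dH$.

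\begin{hyp}
The form $\omega$ vanishes on $\pi_2(M)$.
\end{hyp}

\begin{hyp}
The map $\mu$ is proper, $0$ is a regular value, $G$ acts freely on $\mu^{-1}(0)$, and $\dim\ov M=2n>0$.
\end{hyp}

\begin{hyp}
There are a proper invariant function ${\mf f}\geq0$, an invariant compatible almost complex structure ${\mf J}$ and a constant ${\mf c}_0$ such that, where ${\mf f}\geq{\mf c}_0$,
\[
\langle\nabla_\xi\nabla{\mf f},\xi\rangle+\langle\nabla_{{\mf J}\xi}\nabla{\mf f},{\mf J}\xi\rangle\geq0\quad(\xi\in TM),\qquad d{\mf f}({\mf J}X_\mu)\geq0 .
\]
\end{hyp}

For small $r_0$, the normal form \cite[Proposition 6.1]{Xu} identifies $U=\{|\mu|<r_0\}$ with the product of $\mu^{-1}(0)$ and a ball in ${\mf g}$, with $\mu$ as the second projection. Let $\pi:U\to\ov M$ be the projection. Along $\mu^{-1}(0)$ we have a symplectic splitting $TM=\ov{TM}\oplus{\mf g}_{\mb C}$. Here $\ov{TM}$ is horizontal, and ${\mf g}_{\mb C}$ is spanned by the vectors $X_a$ and the directions of the ball. Fix an invariant compatible $J^0$ which equals ${\mf J}$ outside $U$, preserves this splitting, and sends $X_a$ to the direction $a$ of the ball.

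We enlarge ${\mf c}_0$ so that $\ov U\subset\{{\mf f}<{\mf c}_0\}$. Let $W$ be a regular sublevel set of $|\mu|^2$ whose interior contains $\{{\mf f}\leq{\mf c}_0\}$.

\subsection{The vortex Floer chain complex}

Let $\Gamma$ be the group of spherical classes of $M_G=EG\times_GM$ modulo the common kernel of the equivariant symplectic class and first Chern class. We denote their values on $B\in\Gamma$ by $\omega(B)$ and $c_1(B)$. For a ring $R$, the Novikov ring $\Lambda_R$ is graded by $\deg T^B=-2c_1(B)$. Its homogeneous elements are the sums $\sum a_BT^B$, $a_B\in R$, that have finitely many terms with $\omega(B)\leq C$ for every $C$. Our $T^B$ is the $q^{-B}$ of \cite{Xu}. If infinitely many degrees are allowed in a sum, our results follow by extending scalars.

Let $H\in C_c^\infty(S^1\times M)$ be invariant, with nondegenerate induced Hamiltonian $\ov H$ on $\ov M$. An \emph{orbit} is a gauge equivalence class of loops $(x,\eta)$ in $\mu^{-1}(0)\times{\mf g}$, with $x$ contractible in $M$ and $x'+X_\eta(x)=Y_{H_t}(x)$. Orbits project injectively to $1$-periodic orbits of $\ov H$. Let $J=(J_t)$ be invariant, compatible, and equal to ${\mf J}$ on $\{{\mf f}\geq{\mf c}_0\}$. \emph{Trajectories} are the solutions on $\Theta$, of finite energy and with relatively compact image, of
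\begin{equation}\label{floer}
\begin{aligned}
\partial_su+X_\Phi(u)+J_t\big(\partial_tu+X_\Psi(u)-Y_{H_t}(u)\big)&=0,\\
\partial_s\Psi-\partial_t\Phi+[\Phi,\Psi]+\mu(u)&=0 .
\end{aligned}
\end{equation}
The pair $(H,J)$ is \emph{regular} if the linearization is onto at every trajectory.

Following \cite[Definitions 6.2, 6.5]{Xu}, we call $J$ \emph{admissible} if it equals ${\mf J}$ outside $U$ and, at the points of $\mu^{-1}(0)$ over each periodic orbit at time $t$, both $J_t-J^0$ and $\partial_tJ_t$ have only an $\operatorname{End}\ov{TM}$ component. In particular $J^0$ is admissible. We call $H$ \emph{admissible} if, for every admissible $J$ and every orbit, the Hessian
\begin{equation}\label{hess}
(\xi,\psi)\mapsto\big(J_t(\nabla_t\xi+\nabla_\xi X_\eta-\nabla_\xi Y_{H_t}+X_\psi),\ d\mu(\xi)\big)
\end{equation}
has no eigenvector with nonzero eigenvalue such that $\xi(t)\in{\mf g}_{\mb C}$ for all $t$.

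\begin{thm}[{\cite[Theorems 1.1, 6.8, 7.7, Lemma 6.6]{Xu}}]\label{xu}
For a regular pair, counting isolated trajectories defines a differential $\delta_J$ on the free graded $\Lambda_{\mb Z}$-module $VCF_*(H,J;\Lambda_{\mb Z})$ on the orbits. Any two such complexes are chain homotopy equivalent by continuation maps. Every nondegenerate $\ov H$ has an admissible lift $H$, and for admissible $H$ the pair $(H,J)$ is regular for a dense set of admissible $J$.
\end{thm}

\subsection{Coverings}

By a theorem of Li \cite{Li} for proper moment maps, $\Pi=\pi_1(\ov M)\cong\pi_1(M/G)$. So the universal cover of $M/G$ pulls back to a $G$-equivariant $\Pi$-covering $\wt M\to M$, which induces $\Mt\to\ov M$. Tildes denote the induced coverings of other spaces.

Orbits lift to $\wt M$. A lift at one end of a cylinder determines a lift at the other end. So once we choose a lift of each orbit, each cylinder has a \emph{weight} in $\Pi$. Weights are locally constant and multiply under gluing. Weighting the counts in Theorem \ref{xu} therefore gives complexes $VCF_*(H,J;\Lambda_\Pi)$, continuation maps and homotopies over $\Lambda_\Pi=\Lambda_{{\mb Z}[\Pi]}$. All counts below are signed and weighted in this way, and all Morse complexes are over ${\mb Z}[\Pi]$.

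\subsection{Small admissible Hamiltonians}

Fix $f$ as in Theorem \ref{chain}, with its downward pseudo-gradient $Z$. Let $\hat f$ be an invariant function supported in $U$ and equal to $f\circ\pi$ near $\mu^{-1}(0)$.

Over each critical point choose a point $x\in\mu^{-1}(0)$ and a local section of $\mu^{-1}(0)\to\ov M$ which is horizontal at $x$. This gives a slice with coordinates $(v,\theta)\in{\mb R}^{2n}\times{\mf g}$ centered at $x$. Choose nonzero smooth functions $\varphi_1,\dots,\varphi_d$ on $S^1$ with disjoint supports. Let $F_t$ be an invariant function supported in $U$ which vanishes on $\mu^{-1}(0)$ and equals $v_1\sum_l\varphi_l(t)\theta_l$ on each slice near $x$. Put
\[
H^\ep_t=-\ep\hat f+\ep^2F_t .
\]
For small $\ep>0$, the $1$-periodic orbits of $-\ep f$ are the critical points, and they are nondegenerate. So the orbits of $H^\ep$ are the constant pairs $(x,0)$. The next lemma is a small version of \cite[Lemma 6.6]{Xu}.

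\begin{lemma}\label{admissible}
For small $\ep>0$, $H^\ep$ is admissible.
\end{lemma}

\begin{proof}
By gauge invariance it suffices to consider $(x,0)$. Let $(\xi,\psi)$ be an eigenvector of \eqref{hess} with eigenvalue $\kappa\neq0$ and $\xi=X_{a(t)}+J^0X_{b(t)}$. Since $dH^\ep_t(x)=0$, the term $J_t\nabla_\xi Y_{H^\ep_t}$ is the Hessian of $H^\ep_t$ applied to $\xi$. It is the horizontal vector dual to $\ep^2\sum_l\varphi_lb_l\,dv_1$. All other terms lie in ${\mf g}_{\mb C}$. Hence
\[
\sum_l\varphi_lb_l=0,\qquad -b'=\kappa a,\qquad a'+\psi=\kappa b,\qquad b=\kappa\psi .
\]
The last three equations give $b''=(1-\kappa^2)b$, so $b$ is real analytic. By the first, each $b_l$ vanishes on an interval. So $b=0$, and then $a=\psi=0$, a contradiction.
\end{proof}

By Theorem \ref{xu} we can choose $J^\ep$ so that $(H^\ep,J^\ep)$ is regular and $J^\ep\to J^0$ in $C^\infty$ as $\ep\to0$. This pair, for small $\ep$, will be the one in Theorem \ref{chain}.

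\section{Splitting the Kirwan map}\label{section3}

In this section we retract the chains of a finite-dimensional Borel construction onto those of $\ov M$. Embed $G$ in $U(m)$. Let $V$ be the manifold of linear isometric embeddings ${\mb C}^m\to{\mb C}^\ell$, with the free action $g\cdot v=v\circ g^{-1}$. Take $\ell\geq m+n$ so large that there is a smooth equivariant map $c:\mu^{-1}(0)\to V$, and extend $c$ to $U$ by projection. Put
\[
N=(W\times V)/G,\qquad \iota:\ov M\hookrightarrow N,\quad\iota[y]=[y,c(y)].
\]

\begin{thm}\label{split}
The map $\iota_*:C_*(\Mt)\to C_*(\wt N)$ of ${\mb Z}[\Pi]$-complexes has a left inverse up to chain homotopy.
\end{thm}

\subsection{An Atiyah--Bott lemma}

Fix a prime $p$ and let ${\mb Z}_p$ be the $p$-adic integers. For a CW pair put
\[
h^*(Y,Y')=\varprojlim_QMU^*(Q,Q\cap Y')\otimes{\mb Z}_p ,
\]
where $Q$ runs over the finite subcomplexes of $Y$. In each degree the terms are compact groups, so the limit is exact. Thus $h^*$ is a cohomology theory, with Thom isomorphisms for complex bundles. We extend it to all pairs by CW approximation, and write $h^*_K$ for its value on Borel constructions.

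\begin{lemma}\label{euler}
Let $K$ be a compact Lie group with a central circle that acts trivially on a $K$-pair $(Y,Y')$. Let $\nu\to Y$ be a complex $K$-vector bundle in which the circle fixes no nonzero vector. Then multiplication by the Euler class $e(\nu)$ is injective on $h_K^*(Y,Y')$.
\end{lemma}

\begin{proof}
The multiplication $S^1\times K\to K$ induces a map $\alpha:{\mb C\mb P}^\infty\times Y_K\to Y_K$. It restricts to the identity over a point of ${\mb C\mb P}^\infty$, so $\alpha^*$ is injective. It therefore suffices to show that $\alpha^*e(\nu)$ acts injectively on
\[
h^*\big({\mb C\mb P}^\infty\times(Q,Q')\big)=h^*(Q,Q')[[z]]
\]
for each finite pair $(Q,Q')$ mapping to $(Y_K,Y'_K)$, with $Q$ connected. We have $\alpha^*e(\nu)=e_0+e_1$, where $e_0=\prod_i[k_i](z)$ is the product of the formal multiples of $z$ by the weights $k_i\neq0$, and $e_1$ has coefficients in the reduced cobordism of $Q$. That ideal is nilpotent, so it is enough to prove that $e_0$ acts injectively.

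By Landweber's filtration theorem \cite{La}, $MU^*(Q,Q')$ has a finite filtration whose quotients are shifts of $MU^*$ or of $MU^*/(q,v_1,\dots,v_{j-1})$, with $q$ prime and $j\geq1$. After tensoring with ${\mb Z}_p$, each nonzero quotient is a polynomial ring over ${\mb Z}_p$ or ${\mb F}_p$. Over such a ring, $[k](z)\neq0$ for $k\neq0$. Indeed, in the first case it starts with $kz$. In the second case $[p](z)$ starts with $v_jz^{p^j}$, and $[k](z)$ is a composite of copies of $[p]$ and a series with invertible linear term. So $e_0$ acts injectively on the power series over each quotient, and hence on $h^*(Q,Q')[[z]]$.
\end{proof}

\subsection{Extending the diagonal}

We use the Morse theory of $|\mu|^2$, for the metric of an invariant compatible almost complex structure.

\begin{prop}[\cite{Ki,Le}; see {\cite[\S3]{HL}} for proper $\mu$]\label{kirwan}
The function $|\mu|^2$ has finitely many critical values on $W$. Let $\lambda>0$ be one of them and $C$ the critical set at that level. Let $W_\pm=\{|\mu|^2\leq\lambda\pm\eta\}$ with $\eta$ small, and let $S\subset W_+$ be the set of points whose downward flow line converges to $C$.
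\begin{enumerate}
\item $S$ is a finite disjoint union of compact invariant submanifolds, transverse to $\partial W_+$. There are equivariant deformation retractions of $S$ onto $C$ and of $W_+\setminus S$ onto $W_-$.
\item $C$ is a finite disjoint union of sets $G\times_{G_\beta}C_\beta$, with $C_\beta=C\cap\mu^{-1}(\beta)$. The central torus of $G_\beta$ generated by $\beta$ acts trivially on $C_\beta$, and fixes no nonzero vector of the normal bundle $\nu$ of $S$ along $C_\beta$.
\end{enumerate}
\end{prop}

A generic circle in this torus also fixes no nonzero vector of $\nu|_{C_\beta}$. Its action gives $\nu$ an invariant complex structure over $C$, and hence over $S$.

\begin{proof}[Proof of Theorem \ref{split}]
For a space $Y$ with its induced covering, let $Y^\natural=(\wt Y\times\Mt)/\Pi$. This is a covering of $Y\times\ov M$. For a locally compact invariant set $Y\subset W$ put
\[
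k^*(Y)=\varinjlim_Ah^*_G(Y^\natural,Y^\natural\setminus A),
\]
where $A$ runs over the compact invariant subsets of $Y^\natural$. This is cohomology with compact supports. Homotopies of compact spaces lift to proper homotopies, so $k^*$ is invariant under equivariant homotopy equivalences of compact spaces over $W$.

\emph{Step 1. The restriction $k^*(W)\to k^*(\mu^{-1}(0))$ is onto.}
By Proposition \ref{kirwan} it suffices to cross one positive critical level. Let $O$ be an open invariant tubular neighborhood of $S$ in $W_+$, disjoint from $W_-$. The inclusion $W_-\subset W_+\setminus O$ is an equivariant homotopy equivalence, since both spaces are deformation retracts of $W_+\setminus S$. So there is a long exact sequence
\[
\cdots\to k^*(O)\to k^*(W_+)\to k^*(W_-)\to\cdots .
\]
The Thom isomorphism identifies $k^*(O)$ with $k^*(S)\cong k^*(C)$, up to a shift on each component. The composite $k^*(O)\to k^*(W_+)\to k^*(C)$ is then multiplication by $e(\nu)$. The chosen circle is connected, so it acts trivially on the covering $C_\beta^\natural$ of $C_\beta\times\ov M$. Lemma \ref{euler} applies to each pair $(C_\beta^\natural,C_\beta^\natural\setminus A)$, and injectivity passes to the direct limit. Thus $k^*(O)\to k^*(W_+)$ is injective in all degrees, and $k^*(W_+)\to k^*(W_-)$ is onto.

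\emph{Step 2. The diagonal class extends to $N^\natural$.}
The diagonal of $\Mt$ gives a compact submanifold $\Delta\cong\ov M$ of $\ov M{}^\natural$ with complex normal bundle. Since $G$ acts freely on $\mu^{-1}(0)$, its Thom class lies in $k^{2n}(\mu^{-1}(0))$. Extend it to $k^{2n}(W)$ by Step 1, restrict the extension to the finite-dimensional approximation $N^\natural$, and apply the Thom map from $MU$ to integral cohomology. This shows that the image of $[\Delta]$ in the cokernel of
\[
\iota^*:H_c^{2n}(N^\natural;{\mb Z})\to H_c^{2n}(\ov M{}^\natural;{\mb Z})
\]
vanishes after tensoring with ${\mb Z}_p$. This holds for every $p$, and ${\mb Z}_p$ is faithfully flat over ${\mb Z}_{(p)}$. So $[\Delta]$ lies in the image of $\iota^*$.

\emph{Step 3.} For $Y=\ov M$ or $N$, the finitely supported cellular cochains of $Y^\natural$ form the complex $\operatorname{Hom}_\Pi(C_*(\wt Y),C_c^*(\Mt))$. Hence $H_c^{2n}(Y^\natural;{\mb Z})$ is naturally the group of homotopy classes of ${\mb Z}[\Pi]$-chain maps $C_*(\wt Y)\to C_c^{2n-*}(\Mt)$. The class $[\Delta]$ corresponds to the Poincar\'e duality equivalence. By Step 2 this equivalence factors through $\iota_*$ up to homotopy, which proves the theorem.
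\end{proof}

\subsection{A Morse model}\label{model}

Let $q:{\mc T}\to\ov M$ be a closed tubular neighborhood of $\iota(\ov M)$ in the interior of $N$, with a fibre metric and a metric connection. On ${\mc T}$ take the function $f\circ q+|v|^2$, and as pseudo-gradient the horizontal lift of $Z$ plus the inward radial field. Extend these to a Morse function on $N$ and a downward pseudo-gradient which points inward along $\partial N$. The Morse--Smale condition holds for flow lines in ${\mc T}$, and a perturbation outside ${\mc T}$ achieves it for the others.

The flow preserves ${\mc T}$ in forward time and projects there to the flow of $Z$. So $CM_*(f)$ is a subcomplex of the Morse complex $CM_*(N)$, spanned by some of the generators, and the inclusion $i$ represents $\iota_*$.

\begin{cor}\label{retract}
There is a ${\mb Z}[\Pi]$-chain map ${\mf r}:CM_*(N)\to CM_*(f)$ with ${\mf r}\circ i={\rm id}$.
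\end{cor}

\begin{proof}
Theorem \ref{split} gives ${\mf r}'$ with ${\mf r}'i-{\rm id}=\partial\gamma+\gamma\partial$. Extend $\gamma$ by zero on the other generators of $CM_*(N)$ and put ${\mf r}={\mf r}'-\partial\gamma-\gamma\partial$.
\end{proof}

\section{Vortices on caps and spheres}\label{section4}

In this section we set up the moduli spaces and an evaluation map into $N$.

\subsection{The equation}

Let $D$ be a Riemannian disk which is a flat product near its boundary circle, of length one. We use the two caps and the spheres
\begin{gather*}
C_+=D\cup\big([0,\infty)\times S^1\big),\qquad C_-=\big((-\infty,0]\times S^1\big)\cup D,\\
\Sigma_R=D\cup\big([0,2R]\times S^1\big)\cup D\quad(R\geq1).
\end{gather*}
Put $\Sigma_R=\Sigma_1$ for $0\leq R\leq1$. Let $o_\pm$ be the center of the disk in $C_\pm$, and also of the corresponding disk in $\Sigma_R$.

Let $\varrho:{\mb R}\to[0,1]$ be smooth and even, zero near $0$, monotone on $[0,\infty)$, and equal to $1$ for $|s|\geq\frac12$. This is our cut-off function on $C_\pm$. On $\Sigma_R$ we replace it by $\varrho_R=\varrho(s)\varrho(s-2R)$ if $R\geq1$, and by $R\varrho_1$ if $R\leq1$. We reparametrize near $R=1$ to make the family smooth. On each surface put
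\[
K=\varrho H^\ep_t\,dt+K',
\]
where $K'$ is a $1$-form supported in the disks, with values in invariant functions supported in $U$. We also take invariant compatible almost complex structures $J_z$, equal to ${\mf J}$ outside $U$, which converge exponentially to $J^\ep_t$ on the ends, with all derivatives.

We require that $\|K'\|_{C^1}\leq\ep^2$, and that $(K,J_z)\to(0,J^0)$ in $C^\infty$ as $\ep\to0$, uniformly in $z$ and $R$. For large $R$ we glue the data of the two caps, cutting off the exponentially small tails. For $R$ near $0$ we take $K'=0$ and $J_z=J^0$. We include $\Theta$ among the surfaces, with $\varrho=1$, $K'=0$ and $J_z=J^\ep_t$.

For a connection $A$ on a $G$-bundle $P$ and an equivariant map $u:P\to M$, the equation and the energy are
\begin{gather*}
\big(d_Au-Y_K(u)\big)^{0,1}=0,\qquad *F_A+\mu(u)=0,\\
E(u)=\int\Big(\tfrac12|d_Au-Y_K(u)|^2+|\mu(u)|^2\Big).
\end{gather*}
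A \emph{solution} has finite energy and relatively compact image, and we denote it by $u$. On each end it converges to an orbit. The orbits are constant, so $u$ determines a map $S^2\to M_G$ and a class $B\in\Gamma$. Let ${\mc M}_\pm(x,B)$ be the space of gauge equivalence classes of solutions on $C_\pm$ with limit $x\in\operatorname{Crit}f$ and class $B$.

\subsection{Analytic properties}\label{analysis}

We use the analysis of \cite[\S\S2--4]{CGMS} on compact parts and of \cite[\S\S3--5, 7]{Xu} on ends and necks; see also \cite[\S2]{WX}. The class of perturbations on the ends is that of \cite[\S7.2]{Xu}. We record what is needed.

\emph{Energy.} By the identity of \cite[Proposition 2.2]{CGMS} and \cite[Proposition 7.5]{Xu}, a solution of class $B$ with limits $x_\mp$ as $s\to\mp\infty$ satisfies
\begin{equation}\label{energy}
E(u)=\omega(B)+\ep f(x_-)-\ep f(x_+)+\ep\int\varrho'(s)\hat f(u)\,ds\,dt+O(\ep^2).
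\end{equation}
The term of a missing end is omitted. The error comes from $\ep^2F$ and from the curvature of $K'$. It is uniform, and it vanishes on $\Theta$.

\emph{A priori bound.} The function ${\mf f}(u)$ is subharmonic where it exceeds ${\mf c}_0$ \cite[proof of Lemma 2.7]{CGMS}. So solutions on $\Theta$ and $C_\pm$ lie in $\{{\mf f}\leq{\mf c}_0\}$, hence in the interior of $W$. On $\Sigma_R$ the only other possibility is that ${\mf f}(u)$ is a constant greater than ${\mf c}_0$. Then $u$ misses $U$ and $E(u)\geq r_0^2\operatorname{area}(\Sigma_1)$.

\emph{Compactness.} No sphere bubbles off. A sequence of solutions in $W$ with bounded energy has a subsequence which converges modulo gauge, in $C^\infty$ on compact sets, to a broken solution. Breaking occurs only on the ends, or on the neck when $R\to\infty$. The classes add, and no component has energy above the bound. In particular, below a given energy only finitely many classes occur on $\Theta$ and $C_\pm$.

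\emph{Gluing and orientations.} A regular, isolated, once-broken configuration is the limit of exactly one end of the corresponding one-dimensional moduli space. Here we may impose transverse incidence conditions which depend smoothly on the restriction of $u$ to a compact set. After gauge fixing, the linearization is a real Cauchy--Riemann operator on $u^*TM\oplus(T^*\Sigma\otimes{\rm ad}P)$, where $\Sigma$ is the surface, so \cite{FH} applies. Keep the coherent orientation that defines $\delta_J$. Orient one operator on each cap, and orient the others by gluing operators on $\Theta$ to it. On spheres use the complex orientation. Then the sign of an end is the product of the signs of its pieces, up to a factor depending only on the limiting orbits and classes.

\emph{Index.} The expected dimensions are
\begin{equation}\label{index}
\begin{aligned}
\dim{\mc M}_-(x,B)&=\ind x+2c_1(B),\\
\dim{\mc M}_+(x,B)&=2n-\ind x+2c_1(B),
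\end{aligned}
\end{equation}
and $2n+2c_1(B)$ on a sphere. To see this, reduce to $B=0$ by excision and deform the data to $F=0$, $K'=0$, $J_z=J^0$. The asymptotic operators stay invertible by \cite[Proposition 4.1]{Xu}. At the constant solution the operator splits. Its horizontal part is the usual Floer operator, with the stated indices \cite{PSS}. Its vertical part, on $\xi=X_a+J^0X_b$ and $\alpha\in\Omega^1({\mf g})$, is
\begin{equation}\label{vertical}
(a,b,\alpha)\mapsto(\alpha+da+*db,\ *d\alpha+b,\ d^*\alpha-a).
\end{equation}
On a sphere this has index $2d-2d=0$. An element of its kernel satisfies $d^*da+a=d^*db+b=0$, so \eqref{vertical} is invertible there. The two caps are isomorphic Riemannian surfaces, so the indices of \eqref{vertical} on them are equal. They add up to zero, so both vanish.

\begin{lemma}\label{transverse}
For generic $(K',J_z)$, all the spaces ${\mc M}_\pm(x,B)$ are regular. Perturbations of $K'$ alone suffice at solutions on $\Sigma_R$ whose image is close to $\mu^{-1}(0)$.
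\end{lemma}

\begin{proof}
We follow \cite[Theorem 4.10]{CGMS}. Near $\mu^{-1}(0)$ the action is free and ${\mf g}y\cap J{\mf g}y=0$. Let $(\zeta,\vartheta_1,\vartheta_2)$ lie in the cokernel of the gauge-fixed operator and annihilate all variations of the data. Here $\zeta$ is the component dual to the Cauchy--Riemann equation.

Suppose first that $u$ is close to $\mu^{-1}(0)$ somewhere in a disk. At such a point, the Hamiltonian vectors of invariant functions span $\ker d\mu$, and $\ker d\mu+J\ker d\mu=TM$. Variations of $K'$ then show that $\zeta$ vanishes on an open set.

Otherwise the surface is a cap and $|\mu(u)|$ is not identically zero. It tends to zero on the end, so there is an open set where it is small and has nonzero differential. Since $d\mu(Y_K)=0$, we have $d_Au-Y_K\neq0$ there. Variations of $J_z$ show that $\zeta$ vanishes on this set.

In either case the adjoint equation gives $JX_{\vartheta_1}=X_{\vartheta_2}$ on an open set where $u$ is close to $\mu^{-1}(0)$. So $\vartheta_1=\vartheta_2=0$ there, and unique continuation shows that the whole element is zero. The Sard--Smale theorem completes the proof.
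\end{proof}

\subsection{The evaluation map}\label{evaluation}

Let $\chi:M\to[0,1]$ be a smooth invariant function, supported in $U$ and equal to $1$ on an open invariant neighborhood $U'$ of $\mu^{-1}(0)$. In $C_-$ fix a path which starts at $o_-$ and then follows the ray $t=0$. For a solution $u$ and $p_0\in P_{o_-}$, let $p_j$ be the parallel transport of $p_0$ along this path to $(-j,0)$, for $j\geq1$. Put
\[
w_j=\chi(u(p_j))\prod_{i<j}\big(1-\chi(u(p_i))\big),\qquad
\sigma(u,p_0)=\sum_{j\geq0}w_j\,L_j\,c(u(p_j)),
\]
where $L_0={\rm id}$ and $L_j\in\operatorname{End}{\mb C}^\ell$. Then $\sigma(u,p_0)\in\operatorname{Hom}({\mb C}^m,{\mb C}^\ell)$ is gauge invariant, and equivariant in $p_0$.

Since $u$ converges to an orbit, $u(p_j)\in U'$ for some $j$. This is an open condition, and it makes all later coefficients vanish. So $\sum w_j=1$, and locally $\sigma$ is a smooth function of the restriction of the solution to a compact set. In particular, if solutions converge to a broken one, $\sigma$ converges to its value on the cap component.

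\begin{lemma}\label{injective}
For a generic sequence $(L_j)_{j\geq1}$ tending to zero, $\sigma$ is an injective linear map at every point of every ${\mc M}_-(x,B)$ of dimension at most $2n+1$.
\end{lemma}

\begin{proof}
If $w_0=1$, then $\sigma=c(u(p_0))$ is injective. On the open set $\{w_0<1\}$, some $w_j$ with $j\geq1$ is positive. As $c(u(p_j))$ is injective, varying $L_j$ varies $\sigma$ in every direction. The noninjective maps form finitely many invariant submanifolds of codimension at least $2(\ell-m+1)>2n+1$. Now apply the Sard--Smale theorem to the countably many moduli spaces.
\end{proof}

On these spaces we define
\[
\ev(u)=\phi\big[u(p_0),\ \sigma(\sigma^*\sigma)^{-1/2}\big]\in N .
\]
Here $\phi$ is a diffeomorphism of $N$ supported in the interior, which tends to the identity as $\ep\to0$. We choose it generically, so that $\ev$ is transverse to all the stable manifolds $W^s(\cdot)$ of Subsection \ref{model}.

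\section{Solutions of small energy}\label{section5}

In this section we show that the class $0$ is separated from the others by an energy gap, and that solutions of class $0$ respect the order of the critical values of $f$.

\begin{lemma}\label{gap}
There is $\hbar>0$ with the following properties.
\begin{enumerate}
\item For small $\ep$, a solution on $\Theta$ or $C_\pm$ of class $B\neq0$ has $E(u)\geq\hbar$ and $\omega(B)\geq\hbar$.
\item As $\ep\to0$, $\sup(|d_Au|+|\mu(u)|)$ tends to zero uniformly over all solutions of class $0$ on $\Theta$, $C_\pm$ and $\Sigma_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for each $\eta>0$ we have $|d_Au|+|\mu(u)|<\eta$ everywhere once $\ep$ and $E(u)$ are small enough. Otherwise take solutions with $\ep_i\to0$ and $E(u_i)\to0$ which violate the bound at points $z_i$. They lie in $W$ by the a priori bound, and the surfaces have uniformly bounded geometry. By local compactness, on disks of a fixed radius about $z_i$, a subsequence converges in $C^\infty$ modulo gauge to a solution with $K=0$ and zero energy. This limit has $d_Au=0$ and $\mu(u)=0$, a contradiction.

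Solutions of class $0$ have energy $O(\ep)$ by \eqref{energy}, so the claim gives (2).

For (1), fix $\eta$ so small that the bound forces $u$ into $U$, and forces the images under $\pi\circ u$ of the disk and of each circle $\{s\}\times S^1$ to have diameter less than the injectivity radius of $\ov M$. Contracting these images along geodesics deforms the sphere $\pi\circ u$ to a map that factors through an interval. Since $U_G\simeq\ov M$, this gives $B=0$. So there is $\hbar>0$ such that $B\neq0$ implies $E(u)\geq2\hbar$ for small $\ep$. Finally, $|E(u)-\omega(B)|=O(\ep)$ by \eqref{energy}.
\end{proof}

Let $u\in{\mc M}_-(x,0)$ and let $\ep$ be small. By Lemma \ref{gap}(2) we have $w_0=1$, so $\ev(u)=\phi[u(p_0),c(u(p_0))]$ lies in ${\mc T}$. Put $e_-(u)=q(\ev(u))\in\ov M$. The flow line through $\ev(u)$ converges to a critical point $y$ of $f$, and it does so exactly when $e_-(u)\in W^s(y)\subset\ov M$.

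The point $e_-(u)$ is a smooth invariant function of $u(o_-)$. We use the same function to define $e_-$ on solutions of class $0$ on $\Sigma_R$ for large $R$. Similarly let $e_+(u)$ be $\pi(u(o_+))$ followed by a generic diffeomorphism of $\ov M$ close to the identity, so that $e_+$ is transverse to the unstable manifolds $W^u(\cdot)$ on every ${\mc M}_+(x,0)$. On $\Sigma_R$ we let these functions depend on $R$, so that $e_\pm(u)=\pi(u(o_\pm))$ for $R$ near $0$. We make the choices so that in all cases
\[
\operatorname{dist}\big(e_\pm(u),\pi(u(o_\pm))\big)=o(1)\quad\text{as }\ep\to0 .
\]

\begin{lemma}\label{order}
For small $\ep$, each of the following implies $f(y)\leq f(x)$ for critical points $x,y$.
\begin{enumerate}
\item There is $u\in{\mc M}_-(x,0)$ with $e_-(u)\in\ov{W^s(y)}$.
\item There is $u\in{\mc M}_+(y,0)$ with $e_+(u)\in\ov{W^u(x)}$.
\item There is $u$ of class $0$ on some $\Sigma_R$ with $e_+(u)\in\ov{W^u(x)}$ and $e_-(u)\in\ov{W^s(y)}$.
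\end{enumerate}
A trajectory of class $0$ and positive energy from $x$ to $y$ has $f(y)<f(x)$.
\end{lemma}

\begin{proof}
The support of $\varrho'$ lies within a bounded distance of the centers $o_\pm$. By Lemma \ref{gap}(2), $\hat f(u)=f(e_\pm(u))+o(1)$ on the part of the support next to $o_\pm$. Divide \eqref{energy} by $\ep$ and use $E(u)\geq0$. In the three cases we get, respectively,
\[
f(e_-(u))\leq f(x)+o(1),\quad f(y)\leq f(e_+(u))+o(1),\quad f(e_-(u))\leq f(e_+(u))+o(1).
\]
The last inequality is derived in this way for $R\geq1$. For $R\leq1$ it follows directly from Lemma \ref{gap}(2), because the diameter of $\Sigma_R$ is fixed.

Now $f\geq f(y)$ on $\ov{W^s(y)}$ and $f\leq f(x)$ on $\ov{W^u(x)}$. So $f(y)\leq f(x)+o(1)$ in each case. There are finitely many critical values, so the error can be dropped for small $\ep$. The final assertion is \eqref{energy} on $\Theta$.
\end{proof}

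\section{The chain isomorphism}\label{section6}

We now fix $\ep$ so small that Lemmas \ref{admissible}, \ref{gap} and \ref{order} hold. The complex $VCF_*=VCF_*(H^\ep,J^\ep;\Lambda_\Pi)$ is free on the critical points of $f$.

\subsection{The chain map}

For a critical point $y$ of the Morse function on $N$, with $\ind y\leq2n+1$, let $n(x,y,B)\in{\mb Z}[\Pi]$ count
\begin{equation}\label{cut}
\{u\in{\mc M}_-(x,B)\mid\ev(u)\in W^s(y)\}
\end{equation}
when $\dim{\mc M}_-(x,B)=\ind y$, and let it be zero otherwise. The weight is defined by lifting the cap and then the flow line. Put
\[
{\mf{cap}}(x)=\sum_{y,B}n(x,y,B)\,T^By,\qquad
{\mc S}={\mf r}\circ{\mf{cap}}:VCF_*\to\Lambda_\Pi\otimes_{{\mb Z}[\Pi]}CM_*(f).
\]

\begin{prop}\label{chainmap}
${\mc S}$ is a well-defined $\Lambda_\Pi$-linear chain map of degree zero.
\end{prop}

\begin{proof}
The degree is zero by \eqref{index}. Under breaking, $\ev$ converges to its value on the cap component, which lies in a moduli space of lower dimension. So by compactness and transversality the zero-dimensional spaces \eqref{cut} are finite. By \eqref{energy}, only finitely many classes with $\omega(B)\leq C$ occur for each $C$. Thus ${\mf{cap}}$ is defined over $\Lambda_\Pi$.

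Let $\ind y\leq2n$ and $\dim{\mc M}_-(x,B)=\ind y+1$. Then $\ev$ is defined, and \eqref{cut} is an oriented one-manifold. At each of its ends, either an isolated trajectory breaks off the cap, or the flow line in $N$ breaks at a critical point of index $\ind y+1$. By gluing, each such configuration accounts for exactly one end. With the usual sign convention, the coefficient of $y$ in $\partial\,{\mf{cap}}(x)-{\mf{cap}}(\delta_Jx)$ therefore vanishes. The map ${\mf r}$ kills all generators of index greater than $2n$, so
\[
\partial{\mc S}={\mf r}\,\partial\,{\mf{cap}}={\mf r}\,{\mf{cap}}\,\delta_J={\mc S}\delta_J.\qedhere
\]
\end{proof}

Write ${\mc S}={\mc S}_0+{\mc S}_+$, where ${\mc S}_0$ consists of the terms with $B=0$. By Lemma \ref{gap}, all terms of ${\mc S}_+$ have $\omega(B)\geq\hbar$. Solutions of class $0$ evaluate in ${\mc T}$, and ${\mf r}$ is the identity on $CM_*(f)$. So Lemma \ref{order}(1) gives
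\begin{equation}\label{triangular}
{\mc S}_0(x)=a_x\,x+\sum_{f(y)<f(x)}n(x,y,0)\,y,\qquad a_x=n(x,x,0).
\end{equation}

\subsection{The diagonal entries}

\begin{prop}\label{unit}
Each $a_x$ is a unit of ${\mb Z}[\Pi]$.
\end{prop}

\begin{proof}
Let $b_x$ count the $u\in{\mc M}_+(x,0)$ with $e_+(u)\in W^u(x)$. By \eqref{index} this space has dimension zero. It is compact, because any breaking would give $f(x)<f(x)$ by Lemma \ref{order}. Consider
\[
{\mc Z}=\{(R,u)\mid u\text{ has class }0\text{ on }\Sigma_R,\ e_+(u)\in W^u(x),\ e_-(u)\in W^s(x)\},
\]
with $R\in[0,\infty)$ and $u$ taken modulo gauge. Its expected dimension is one. Give $(R,u)$ the weight of the loop which flows from $x$ to $e_+(u)$, crosses the sphere $\pi\circ u$, and flows from $e_-(u)$ back to $x$. This weight is locally constant.

At $R=0$ we have $K=0$, so solutions of class $0$ have zero energy. They form a copy of $\ov M$, on which $e_+=e_-={\rm id}$. They are regular, since $\ov\partial$ on a trivial bundle over the sphere is onto and \eqref{vertical} is invertible. The manifolds $W^u(x)$ and $W^s(x)$ meet only at $x$, and transversely. So ${\mc Z}$ has exactly one point over $R=0$. It is regular and has trivial weight.

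Over a bounded interval ${\mc Z}$ is compact. Indeed, suppose that $e_+(u)$ converges to a point of $W^u(x')$ with $x'\neq x$. Then $f(x')<f(x)$, while Lemma \ref{order}(3) gives $f(x)\leq f(x')$. The same argument applies to $e_-$.

As $R\to\infty$, a subsequence converges to a solution $u_+$ on $C_+$, a chain of $k\geq0$ trajectories through orbits $y_0,\dots,y_k$, and a solution $u_-$ on $C_-$. The total energy is $O(\ep)$, so every component has class $0$ by Lemma \ref{gap}. We have $e_+(u_+)\in W^u(x')$ and $e_-(u_-)\in W^s(x'')$ for some critical points $x',x''$, and Lemma \ref{order} gives
\[
f(x)\geq f(x')\geq f(y_0)\geq f(y_k)\geq f(x'')\geq f(x).
\]
The middle inequality is strict if $k>0$. Hence $k=0$, and all these critical points equal $x$. So the limits are pairs $(u_+,u_-)$ counted by $b_x$ and $a_x$. By gluing, ${\mc Z}$ is regular for large $R$ and has exactly one end for each such pair.

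By Lemma \ref{transverse}, a small perturbation of $K'$ and $e_\pm$ over a compact interval of $(0,\infty)$ makes ${\mc Z}$ an oriented one-manifold. Counting its boundary point and its ends gives $b_xa_x=\pm1$. By Kaplansky's theorem (see \cite{Mo}), a one-sided inverse in a group ring of characteristic zero is two-sided.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{chain}]
By \eqref{triangular} and Proposition \ref{unit}, ${\mc S}_0$ is a triangular matrix over ${\mb Z}[\Pi]$ with invertible diagonal entries. So it is invertible. All terms of ${\mc S}_0^{-1}{\mc S}_+$ have $\omega(B)\geq\hbar$, so the series
\[
\sum_{j\geq0}(-{\mc S}_0^{-1}{\mc S}_+)^j\,{\mc S}_0^{-1}
\]
converges over $\Lambda_\Pi$ to an inverse of ${\mc S}$. By Proposition \ref{chainmap}, ${\mc S}$ is an isomorphism of chain complexes. The statement for other regular pairs follows from the weighted continuation maps.
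\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the augmentation $\Lambda_\Pi\to\Lambda_{\mb Z}$ to the isomorphism ${\mc S}$. The result identifies $VCF_*(H^\ep,J^\ep;\Lambda_{\mb Z})$ with the integral Morse complex of $\ov M$ tensored with $\Lambda_{\mb Z}$. The ring $\Lambda_{\mb Z}$ is torsion free, hence flat over ${\mb Z}$, so the homology is $H_*(\ov M;{\mb Z})\otimes\Lambda_{\mb Z}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arnold}]
By Theorem \ref{xu}, the Hamiltonian lifts to a regular pair. The orbits of this pair project injectively to $1$-periodic orbits in $\ov M$. These are contractible in $M/G$, hence in $\ov M$.

Since $\Gamma$ embeds in ${\mb R}\times{\mb Z}$, the ring $\Lambda_{\mb F}$ is a domain. Let ${\mb K}$ be its field of fractions. The representation $\rho$ makes ${\mb K}^k$ a $\Lambda_\Pi$-module. Tensor the homotopy equivalence of Theorem \ref{chain} with this module. The Floer side becomes a ${\mb K}$-vector space whose dimension is $k$ times the number of orbits. Its homology has dimension $\sum_i\dim_{\mb F}H_i(\ov M;\rho)$, which gives the bound.
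\end{proof}

\end{document}
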